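\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amscd,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sZ}{{\mathscr Z}}
\newcommand{\sR}{{\mathscr R}}
\newcommand{\sU}{{\mathscr U}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\sP}{{\mathscr P}}
\newcommand{\fI}{{\mathfrak I}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\op}{{\mathrm{op}}}
\DeclareMathOperator{\Hom}{Hom}
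\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\KZ}{KZ}

\begin{document}
\title{Hecke endomorphism algebras and base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sH$ be the generic Hecke algebra of a finite group of Lie type, and let $\sT$ be the sum of its $q$-permutation modules. In 1998, Du, Parshall and Scott conjectured that $\sT$ has an enlargement $\sT^+$ such that, for every coefficient ring $R$, the algebra $\End_{\sH_R}(\sT^+_R)$ is stratified by the two-sided cells in their Kazhdan--Lusztig order. They later proved a modified form, first locally and then globally, in which this algebra is replaced by $\End_\sH(\sT^+)\otimes R$.

We prove the original conjecture, with no prime and no root of unity excluded. The main point is that the two algebras coincide for a suitable $\sT^+$. We also show that the resulting algebra specializes to category $\sO$ of a rational Cherednik algebra at every root of unity, including $q=-1$, for equal or unequal parameters.
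\end{abstract}
\maketitle

\section{Introduction}

Fix a finite Coxeter system $(W,S)$, with length function $\ell$ and longest element $w_0$. Fix also positive integers $c_s$, $s\in S$, which agree on conjugate generators. Put $\sZ=\mathbb Z[t,t^{-1}]$ and $q_s=t^{2c_s}$. The Hecke algebra $\sH$ has a $\sZ$-basis $T_w$, $w\in W$, with
\[
(T_s-q_s)(T_s+1)=0,\qquad T_xT_y=T_{xy}\ \text{ if }\ \ell(xy)=\ell(x)+\ell(y).
\]
Base change to a commutative $\sZ$-algebra $R$ is indicated by a subscript $R$.

We assume throughout that Lusztig's properties P1--P15 \cite[14.2]{Lus03} hold for $W$ and its parabolic subgroups. This is known when all $c_s=1$ \cite[Ch.~15]{Lus03}, \cite{EW14}. It is also known for the parameters of every finite group of Lie type \cite[Ch.~16]{Lus03}, \cite{G11}. Our results are therefore unconditional in those cases.

\subsection{Stratifying systems}
Let $A$ be an algebra, finitely generated and projective over a commutative Noetherian ring $R$, and let $(\Omega,\leq)$ be a finite preordered set. Suppose that for each $\omega\in\Omega$ we have a finitely generated projective $A$-module $\mathbf P(\omega)$ and an $R$-projective quotient $\Delta(\omega)$ of it. The $\Delta(\omega)$ form a \emph{strict stratifying system} \cite{DPS98} if the following hold.
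\begin{itemize}
\item[(S1)] $\Hom_A(\mathbf P(\omega),\Delta(\nu))=0$ unless $\omega\leq\nu$.
\item[(S2)] Each irreducible $A$-module is a quotient of some $\Delta(\omega)$.
\item[(S3)] The kernel of $\mathbf P(\omega)\to\Delta(\omega)$ has a finite filtration whose sections are modules $\Delta(\nu)$ with $\nu$ strictly greater than $\omega$.
\end{itemize}

\subsection{Cells and $q$-permutation modules}
Let $\{C'_w\}$ be the Kazhdan--Lusztig basis, written $\{c_w\}$ in \cite{Lus03}, and let $\leq_L,\leq_R,\leq_{LR}$ be the associated preorders. From now on $\Omega$ is the set of left cells. We write $S(\omega)$ for the left cell module of $\omega\in\Omega$. Its $\sZ$-dual $S_\omega=S(\omega)^*$ is a right $\sH$-module. For $I\subseteq S$, let $w_I$ be the longest element of $W_I$, and put
\[
x_I=\sum_{w\in W_I}T_w,\qquad \sT=\bigoplus_{I\subseteq S}x_I\sH .
\]
In type $A$, the algebra $\End_\sH(\sT)$ is a $q$-Schur algebra. The conjecture below asks for a substitute in the other types.

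\subsection{The conjecture}
We state it over $\sZ$. The passage to the ring $\mathbb Z[t^2,t^{-2}]$ used in \cite{DPS98} is carried out in the Appendix.

\begin{conj}[{\cite[Conj.~2.5.2]{DPS98}}]\label{conj}
{\it There is a right $\sH$-module $\sX$, filtered by modules $S_\omega$, with the following property. Put $\sT^+=\sT\oplus\sX$ and $\Delta^+(\omega)=\Hom_\sH(S_\omega,\sT^+)$. For every commutative Noetherian $\sZ$-algebra $R$, the modules $\Delta^+(\omega)_R$ form a strict stratifying system for $\End_{\sH_R}(\sT^+_R)$ relative to $(\Omega,\leq_{LR}^{\op})$.}
\end{conj}

This was verified in rank two and in type $A$; see \cite[Appendix]{DPS15}. In \cite[Conj.~1.2]{DPS15}, Du, Parshall and Scott relaxed it in two ways. They allowed other preorders having the two-sided cells as classes. They also replaced $\End_{\sH_R}(\sT^+_R)$ by $\sA^+_R$, where $\sA^+=\End_\sH(\sT^+)$, and set aside the question whether these two algebras agree.

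The main theorem of \cite{DPS15} proves the relaxed statement for equal parameters over $\mathbb Q[t,t^{-1}]_{(\Phi_{2e})}$, $e\neq2$. After further work on exact categories \cite{DPS17}, the monograph \cite{DPS22} proved the relaxed conjecture in full, and showed that its algebra is quasi-hereditary once the bad primes are inverted. As far as we know, the base change question has remained open, and with it Conjecture \ref{conj}.

Our main result, Theorem \ref{main}, proves Conjecture \ref{conj}. For the module $\sT^+$ constructed here, it gives
\[
\End_\sH(\sT^+)\otimes_\sZ R\ \xrightarrow{\ \sim\ }\ \End_{\sH_R}(\sT^+_R)\qquad\text{for every }R.
\]
In particular, $\sH$ has a quasi-hereditary cover over every field of good characteristic (Corollary \ref{cover}). The proof uses neither Cherednik algebras, nor the results of \cite{DPS22}, nor a case-by-case analysis.

Two further results use Cherednik algebras. Theorem \ref{O} identifies specializations of $\sA^+$ with category $\sO$, removing the hypotheses $e\neq2$ and $c_s=1$ from \cite[Thm.~6.5]{DPS15}. Corollary \ref{ext} makes the $\Ext^1$-vanishing of \cite{DPS15} global.

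The argument runs as follows. We build $\sT^+$ from the cell filtration of $\sH$ itself, so that its dual embeds in a free module compatibly with cells. Base change then reduces to an injectivity statement modulo each maximal ideal of $\sZ$, which we prove by induction on $|S|$. For this we give the cells heights which change sign under $w\mapsto ww_0$. The Coxeter complex shows that projective objects of positive height, and dually cell modules of negative height, are controlled by proper parabolic subgroups. These two facts suffice for the induction.

Several ingredients come from earlier work. The height is a normalization of the sorting function of \cite{GGOR03,DPS15}. Height filtrations, and sequences that split on their layers, are from \cite{DPS17}. Obtaining a double centralizer property from an embedding into a projective-injective module follows \cite{KSX01}. The dichotomy just described is an integral analogue of Lusztig's reduction of non-cuspidal families to parabolic subgroups, up to tensoring with the sign character \cite[Ch.~8]{Lus84}.

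\section{Some preliminaries}

A \emph{coefficient ring} will mean a flat $\sZ$-algebra $\Lambda$ which is a regular Noetherian domain of dimension at most $2$. We need only $\sZ$, its completions at maximal ideals, and the ring $\sR$ of \S6. Through \S5.2 we work over such a ring, with fraction field $K$, and omit the subscript $\Lambda$.

A \emph{lattice} is a left $\sH$-module which is finitely generated and projective over $\Lambda$. For lattices $M,N$, the module $\Hom_\sH(M,N)$ is the kernel of a map of projective $\Lambda$-modules. It is therefore projective, and it commutes with flat base change. We write $\add M$ for the direct summands of finite direct sums of copies of $M$.

\subsection{Heights}
Let $a$ be Lusztig's function, and put
\[
h(w)=a(ww_0)-a(w).
\]
By P4, P9, P11, P14 and \cite[11.7]{Lus03}, the function $h$ is constant on two-sided cells, $h(w^{-1})=h(w)=-h(ww_0)$, and
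\begin{equation}\label{order}
x<_Ly\ \Longrightarrow\ x<_{LR}y\ \Longrightarrow\ h(x)<h(y).
\end{equation}
Here a strict inequality means that the two elements are inequivalent. Let $\sH^{\leq i}$ be the two-sided ideal spanned by the $C'_w$ with $h(w)\leq i$. By \eqref{order},
\[
B_i:=\sH^{\leq i}/\sH^{\leq i-1}=\bigoplus_{h(\omega)=i}S(\omega).
\]

\subsection{The asymptotic algebra}
Lusztig's ring $\sJ$ is a direct product of rings $\sJ_\bc$, indexed by the two-sided cells and free over $\mathbb Z$. Let $\sJ_i$ be the product of those of height $i$. There is an algebra homomorphism $\varpi:\sH\to\sJ_\Lambda$ under which the left module $\sJ_{\bc,\Lambda}$ restricts to $\bigoplus_{\omega\subseteq\bc}S(\omega)$; see \cite[18.9, 18.10]{Lus03} and \cite[Lem.~5.1]{DPS15}. By \cite[18.12]{Lus03} and a dimension count,
\begin{equation}\label{iso}
\varpi\text{ is an isomorphism over any field in which $t$ is transcendental}
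\end{equation}
over the prime field. This applies to $K$, with three consequences.

First, cell modules from different two-sided cells have no common constituent over $K$. We say that a module $M$ has \emph{height} $i$ if $M_K$ is a module for the factor $\sJ_{i,K}$ of $\sH_K$. Second, every $\sH$-homomorphism between torsion-free $\sJ_\Lambda$-modules is $\sJ_\Lambda$-linear. Hence
\begin{equation}\label{add}
\add B_i=\{\text{finitely generated projective $\sJ_{i,\Lambda}$-modules}\}.
\end{equation}
Third, an $\sH$-submodule of a torsion-free $\sJ_\Lambda$-module is $\sJ_\Lambda$-stable whenever the quotient is torsion-free.

\subsection{Parabolic subalgebras}
For $I\subseteq S$, let $\Ind_I$ and $\Res_I$ be induction and restriction between $\sH_I$ and $\sH$. Both algebras are symmetric, and $\sH$ is free over $\sH_I$ on either side. So these exact functors are adjoint on both sides, compatibly with every base change. Objects attached to $W_I$ carry a subscript $I$; for example, $h_I$ is the height function of $W_I$.

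We use Geck's induction theorem \cite[Prop.~3.3]{G03}. Let $\widetilde T_x$ be $T_x$ normalized by a power of $t$ as in \cite{Lus03}. If $x$ is minimal in $xW_I$ and $u\in W_I$, then
\begin{equation}\label{geck}
C'_{xu}\in\widetilde T_xC'_u+\sum\Lambda\,\widetilde T_{x'}C'_{u'},
\end{equation}
summed over minimal coset representatives $x'<x$ and over $u'\leq_Lu$ in $W_I$. The anti-automorphism $\flat:T_w\mapsto T_{w^{-1}}$, $C'_w\mapsto C'_{w^{-1}}$, gives a right-handed version.

\subsection{A duality}
Let $\dagger$ be the automorphism $T_s\mapsto-q_sT_s^{-1}$ of $\sH$, and let $M^\dagger$ be the twist of $M$ by it. For a lattice $M$, let $DM$ be the dual $M^*$, made into a left module through the anti-automorphism $\dagger\circ\flat$. Then $D$ is an exact contravariant involution. It commutes with $\Res_I$, hence also with $\Ind_I$.

By \cite[11.6, 11.7]{Lus03}, we have $DS(\omega)\cong S(\omega w_0)$. The isomorphism sends the functional dual to $C'_w$ to $(-1)^{\ell(w)}C'_{ww_0}$. Thus
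\begin{equation}\label{dual}
DB_i\cong B_{-i}.
\end{equation}

\section{Admissible sequences and the modules $P_\omega$}

For a lattice $M$, let $M^{\leq i}$ be the intersection of $M$ with the sum of the components of $M_K$ of height at most $i$. Put $\gr_iM=M^{\leq i}/M^{\leq i-1}$. This \emph{height filtration} is respected by all homomorphisms. It is the only filtration whose $i$th section is torsion-free of height $i$ for every $i$. In particular, $\gr_i\sH=B_i$.

Call $M$ \emph{cell filtered} if $\gr_iM\in\add B_i$ for all $i$. A short exact sequence of cell filtered lattices is \emph{admissible} if every $\gr_i$ turns it into a split exact sequence.

Let $f$ be a map of cell filtered lattices such that every $\gr_if$ is split injective. Then $f$ is injective, and its cokernel is filtered by the cokernels of the $\gr_if$. So $f$ begins an admissible sequence, and we call it an \emph{admissible injection}.

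Given lattices $P$ and $M$, we say that $M$ is \emph{$P$-regular} if every map $P\to\gr_iM$ lifts to $M^{\leq i}$, for all $i$. Equivalently, every map $P\to M/M^{\leq i}$ lifts to $M$, for all $i$. (To deduce the second form, lift the top layer of the map, subtract, and repeat.)

\begin{lem}\label{subquot}
Let $0\to M'\to M\to M''\to0$ be admissible, with $M$ $P$-regular. Then $M'$ and $M''$ are $P$-regular, and $\Hom_\sH(P,-)$ is exact on the sequence.
\end{lem}
\begin{proof}
A map $P\to\gr_iM''$ lifts to $\gr_iM$ by the splitting, and then to $M^{\leq i}$. So $M''$ is $P$-regular. By induction on $i$, it also follows that $\Hom_\sH(P,M^{\leq i})\to\Hom_\sH(P,M''^{\leq i})$ is surjective.

Now let $\phi:P\to\gr_iM'$ be given, and lift it to $f:P\to M^{\leq i}$. The composite of $f$ with $M\to M''$ lands in $M''^{\leq i-1}$, so it lifts to some $g:P\to M^{\leq i-1}$. Then $f-g$ lands in $M'^{\leq i}$ and lifts $\phi$.
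\end{proof}

We introduce three classes, each closed under finite direct sums and direct summands.
\begin{itemize}
\item $\sU$ consists of the lattices $P$ for which $\sH$ is $P$-regular.
\item $\sF$ consists of the cell filtered lattices which are $P$-regular for all $P\in\sU$.
\item $\sP$ consists of the cell filtered $P\in\sU$ having an admissible injection into a free module $\sH^m$.
\end{itemize}
Clearly $\sF$ contains $\sH$ and each $\add B_i$. By Lemma \ref{subquot}, it is closed under admissible submodules and quotients, so $\sP\subseteq\sF$. Membership in $\sP$ is preserved by flat change of coefficient ring.

\begin{prop}\label{construct}
For each left cell $\omega$ there is $P_\omega\in\sP$ with the following layers. The top nonzero layer is $\gr_{h(\omega)}P_\omega\cong S(\omega)$, and each lower layer is a direct sum of modules $S(\nu)$ with $\nu<_{LR}\omega$.
\end{prop}
\begin{proof}
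Put $n=h(\omega)$, and let $\fI$ be the ideal spanned by the $C'_w$ with $w\leq_{LR}\omega$. We define $M_i$ for $i\leq n$ by descending induction, starting with $M_n=S(\omega)$. Given $M_{i+1}$, choose $\Lambda$-module generators $f_1,\dots,f_r$ of $\Hom_\sH(M_{i+1},\fI/\fI^{\leq i})$, and form the pullback
\[
\begin{CD}
0@>>>(\gr_i\fI)^r@>>>M_i@>>>M_{i+1}@>>>0\\
@.@|@VV{g_i}V@VV{(f_1,\dots,f_r)}V\\
0@>>>(\gr_i\fI)^r@>>>(\fI/\fI^{\leq i-1})^r@>>>(\fI/\fI^{\leq i})^r@>>>0.
\end{CD}
\]
The process becomes stationary when $\fI^{\leq i}=0$. Let $P_\omega$ be the final module. Its layers are as asserted, and $P_\omega/P_\omega^{\leq i}=M_{i+1}$ for $i<n$.

Consider a map $f:P_\omega\to\sH/\sH^{\leq i}$. It vanishes if $i\geq n$. Otherwise it factors through $M_{i+1}$. Its image lies in $\fI/\fI^{\leq i}$, because $\sH/(\fI+\sH^{\leq i})$ is torsion-free and has no constituent in common with $P_\omega$ over $K$. Hence $f$ is a linear combination of $f_1,\dots,f_r$, and the components of $g_i$ provide a lift to $\sH/\sH^{\leq i-1}$. Repeating this, we lift $f$ to $\sH$. So $P_\omega\in\sU$.

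For $i<n$, the map $P_\omega\to(\sH/\sH^{\leq i-1})^r$ induced by $g_i$ is split injective on $\gr_i$. For $i=n$, the map $P_\omega\to S(\omega)\subseteq\sH/\sH^{\leq n-1}$ has the same property. Lift all these maps to free modules. Together they form an admissible injection.
\end{proof}

\begin{lem}\label{extension}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of lattices with $M',M''\in\sF$. Suppose that $\Hom_\sH(P,-)$ is exact on it for every $P\in\sU$. Then $M\in\sF$ and the sequence is admissible.
\end{lem}
\begin{proof}
Fix $i$. A suitable sum $P$ of modules $P_\omega$ with $h(\omega)=i$ has a map to $\gr_iM''$ which is split surjective on $\gr_i$. Lift this map to $M''$, and then to $M$. Applying $\gr_i$, we see that $\gr_iM\to\gr_iM''$ is split surjective. By induction on $i$, the map $M^{\leq i}\to M''^{\leq i}$ is surjective, and its kernel is $M'^{\leq i}$. So $M$ is cell filtered and the sequence is admissible.

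Now take $P\in\sU$ and $f:P\to M/M^{\leq i}$. The induced map to $M''/M''^{\leq i}$ lifts to $M''$, hence to $M$. After subtracting this lift, we may assume that $f$ lands in $M'/M'^{\leq i}$. Then $f$ lifts to $M'$.
\end{proof}

\section{Induction and restriction}

\begin{lem}\label{KL}
Let $I\subseteq S$. Let $\fN\subseteq\fM$ be left $\sH_I$-submodules of $\sH$, each spanned by Kazhdan--Lusztig basis elements. Then $0\to\fN\to\fM\to\fM/\fN\to0$ is an admissible sequence of modules in $\sF_I$.
\end{lem}
\begin{proof}
Write elements of $W$ as $ux$, with $u\in W_I$ and $x$ minimal in $W_Ix$. The right-handed form of \eqref{geck} gives two facts about the free module $\sH=\bigoplus_x\sH_I\widetilde T_x$.
\begin{enumerate}
\item The term $\bigoplus_x\sH_I^{\leq i}\widetilde T_x$ of its height filtration is spanned by the $C'_{ux}$ with $h_I(u)\leq i$.
\item The $C'_{ux}$ with $\ell(x)\leq n$ span a submodule. Modulo the corresponding submodule for $n-1$, it is $\bigoplus_{\ell(x)=n}\sH_I$, and $C'_{ux}$ becomes $C'_u$ in the copy indexed by $x$.
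\end{enumerate}
Let $N$ be $\fN$, $\fM$ or $\fM/\fN$. By (1), $\gr_iN$ has a basis consisting of those basis elements $C'_{ux}$ of $N$ with $h_I(u)=i$. Hence $\gr_i$ is exact on our sequence.

By (2), $\gr_iN$ has a filtration whose sections are sums of subquotients of $B_{I,i}$ spanned by basis elements. Such subquotients are direct sums of left cell modules. All these modules are torsion-free subquotients of $\gr_i\sH\in\add B_{I,i}$ by submodules with torsion-free quotient. By \S2.2, they are modules for the asymptotic algebra of $W_I$, and the sections are projective. Therefore $\gr_iN\in\add B_{I,i}$, and the sequence of $i$th layers splits.

So the sequence is admissible. The same argument applies to $\fM\subseteq\sH$, and Lemma \ref{subquot} then places all three modules in $\sF_I$.
\end{proof}

\begin{prop}\label{indres}
The functors $\Ind_I$ and $\Res_I$ preserve each of the classes $\sU$, $\sF$, $\sP$. They take admissible sequences in $\sF$ to admissible sequences.
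\end{prop}
\begin{proof}
By \eqref{geck}, $\Ind_I\sH_I^{\leq i}$ is a left ideal of $\sH$ spanned by Kazhdan--Lusztig basis elements. Lemma \ref{KL}, applied with $S$ and with $I$, therefore shows that
\begin{gather*}
0\to\Ind_I\sH_I^{\leq i-1}\to\Ind_I\sH_I^{\leq i}\to\Ind_IB_{I,i}\to0,\\
0\to\Res_I\sH^{\leq i-1}\to\Res_I\sH^{\leq i}\to\Res_IB_i\to0
\end{gather*}
are admissible sequences in $\sF$ and $\sF_I$, respectively. By Lemma \ref{subquot} and adjunction, the first shows that $\Res_I\sU\subseteq\sU_I$, and the second that $\Ind_I\sU_I\subseteq\sU$.

Let $\Gamma$ be either functor. By adjunction again, $\Gamma$ takes an admissible sequence in $\sF$ to a sequence on which $\Hom(P,-)$ is exact for every $P\in\sU$. For $M\in\sF$, apply this to $0\to M^{\leq i-1}\to M^{\leq i}\to\gr_iM\to0$. The displayed sequences show that $\Gamma(\gr_iM)\in\sF$. So Lemma \ref{extension} and induction on $i$ give $\Gamma M\in\sF$. The same lemma now shows that $\Gamma$ preserves admissible sequences in $\sF$. Since $\Gamma$ takes free modules to free modules, it preserves $\sP$.
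\end{proof}

\begin{cor}\label{perm}
Let $\omega$ be the left cell containing $w_I$. Then $\sH x_I$ has all the properties of $P_\omega$ listed in Proposition \ref{construct}.
\end{cor}
\begin{proof}
For the cell $\{w_I\}$ of $W_I$, the construction in Proposition \ref{construct} yields $\Lambda x_I=\Lambda C'_{w_I}$. So $\sH x_I=\Ind_I(\Lambda x_I)$ lies in $\sP$. It is spanned by the $C'_w$ with $w\leq_Lw_I$, and \eqref{order} gives the statement about its layers.
\end{proof}

\section{Reduction modulo a maximal ideal and the main theorem}

\subsection{Indecomposable objects}
Suppose that $\Lambda$ is complete local. Then the Krull--Schmidt theorem holds for lattices.

\begin{lem}\label{indec}
For each indecomposable $X\in\add B_i$, there is an indecomposable $P(X)\in\sP$, unique up to isomorphism, with top nonzero layer $\gr_iP(X)\cong X$. Every indecomposable object of $\sP$ has this form, and $\sP=\add\bigoplus_\omega P_\omega$.
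\end{lem}
\begin{proof}
Let $P,P'\in\sP$ both have their top nonzero layer in height $i$. Since $P'$ is $P$-regular, every map $\gr_iP\to\gr_iP'$ comes from a map $P\to P'$. If $P$ is indecomposable, $\End_\sH(\gr_iP)$ is thus a quotient of the local ring $\End_\sH(P)$, and $\gr_iP$ is indecomposable.

Suppose $P$ and $P'$ are indecomposable with isomorphic top layers. Lift a pair of mutually inverse isomorphisms. Both composites of the lifts are units in local rings, so $P\cong P'$. Finally, decomposing $\bigoplus_{h(\omega)=i}P_\omega$ produces every $P(X)$.
\end{proof}

Let $G_i$ be the split Grothendieck group of $\add B_i$, and put $G=\bigoplus_iG_i$. For $M\in\sF$, put $[M]=\sum_i[\gr_iM]\in G$. This is additive on admissible sequences. By unitriangularity, the classes $[P(X)]$ form a basis of $G$, and those with $X$ of height at most $n$ span $\bigoplus_{i\leq n}G_i$. By Proposition \ref{indres}, the rule $[M]\mapsto[\Ind_IM]$ defines a homomorphism to $G$ from the corresponding group for $W_I$.

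\subsection{Passing to proper parabolic subgroups}
In this subsection, $\Lambda$ is the completion of $\sZ$ at a maximal ideal $\fm$. Its residue field $k$ is finite, of characteristic $p$ say, and $\Lambda/p\Lambda\cong k[[z]]$.

\begin{lem}\label{coxeter}
If $X\in\add B_i$, then $\sum_{I\subseteq S}(-1)^{|I|}[\Ind_I\Res_IX]\in G_{-i}$.
\end{lem}
\begin{proof}
We use the Coxeter complex of $X$ (see \cite{Ka93,LS05}),
\begin{equation}\label{complex}
0\to X^\dagger\xrightarrow{\ \iota\ }\sH\otimes_\Lambda X\to\bigoplus_{|I|=1}\sH\otimes_{\sH_I}X\to\cdots\to\sH\otimes_\sH X\to0 .
\end{equation}
Here $\iota(m)=\sum_w(-1)^{\ell(w)}T_w\otimes T_w^{-1}m$, and the other maps are signed sums of the natural surjections. Pairing $w$ with $ws$ shows that $\iota$ lands in the kernel of the next map. Pairing $w$ with $sw$ shows that $T_s\iota(m)=\iota(-q_sT_s^{-1}m)$.

We recall why \eqref{complex} is exact. Omit $X^\dagger$, write $\sH\otimes_{\sH_I}X=\bigoplus_wT_w\otimes X$ over minimal coset representatives, and filter by $\ell(w)$. In the associated graded complex, the part indexed by $w$ is $X$ tensored with the augmented complex of the simplex on $\{s\mid ws>w\}$. It is exact unless $w=w_0$. So the only homology is one copy of $X$, detected by the component $T_{w_0}\otimes X$ of $\sH\otimes_\Lambda X$. The map $\iota$ is an isomorphism onto it.

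All terms of \eqref{complex} are $\Lambda$-free, so it remains exact over $F=k((z))$. By \eqref{iso}, $\sH_F\cong\prod_n\sJ_{n,F}$. Let $e_n$ be the corresponding central idempotents. For cell filtered $M$, we have $e_nM_F\cong(\gr_nM)_F$, a projective $\sJ_{n,F}$-module. The ideal $\sH_F^{\leq n}=\sum_{m\leq n}e_m\sH_F$ is stable under $\flat$ for every $n$, so $\flat$ fixes each $e_n$. The action of $e_n$ on $X^\dagger_F$ is therefore transpose to its action on $(DX)_F$. By \eqref{dual}, it is zero for $n\neq-i$.

Fix $n\neq-i$. Let $Y$ and $Y'$ be the sums of the modules $\gr_n\Ind_I\Res_IX$ over $|I|$ even and $|I|$ odd, respectively. Multiplying \eqref{complex} over $F$ by $e_n$ gives an exact sequence of projective modules. Hence $Y_F\cong Y'_F$.

A projective module over $\sJ_{n,\Lambda}$, or over $\sJ_{n,k[[z]]}$, is determined by its reduction to $k$. Since $\sJ_n$ is defined over $\mathbb Z$, it follows that $Y_F\cong Y_k\otimes_kF$, and likewise for $Y'$. The Noether--Deuring theorem now gives $Y_k\cong Y'_k$, and so $Y\cong Y'$. Thus the component of the alternating sum in $G_n$ is zero.
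\end{proof}

\begin{prop}\label{half}
Let $i>0$.
\begin{itemize}
\item[(a)] If $X\in\add B_i$ is indecomposable, then $P(X)$ is a direct summand of $\Ind_IP'$ for some $I\subsetneq S$ and some $P'\in\sP_I$.
\item[(b)] There is an admissible injection $B_{-i}\to\bigoplus_{I\subsetneq S}\Ind_I\Res_IB_{-i}$.
\end{itemize}
\end{prop}
\begin{proof}
(a) Let $\theta:G\to\mathbb Z$ take the coefficient of $[P(X)]$ in the basis of \S5.1. Then $\theta([X])=1$. Since $-i<i$, we also have $\theta(G_{-i})=0$. The term $I=S$ in Lemma \ref{coxeter} is $\pm[X]$, so $\theta([\Ind_I\Res_IX])\neq0$ for some $I\subsetneq S$.

The class $[\Res_IX]$ is an integral combination of classes of objects of $\sP_I$. Hence $\theta([\Ind_IP'])\neq0$ for some $P'\in\sP_I$. But $\Ind_IP'\in\sP$, so this integer is the multiplicity of $P(X)$ as a summand of $\Ind_IP'$.

(b) By (a), there is a map $\bigoplus_{I\subsetneq S}\Ind_IP'_I\to B_i$ which is split surjective on $\gr_i$. By adjunction, it factors through a map
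\[
\bigoplus_{I\subsetneq S}\Ind_I\Res_IB_i\to B_i,
\]
which is then also split surjective on $\gr_i$. If $M$ is cell filtered, \eqref{dual} shows that $DM$ is cell filtered and that $\gr_{-n}DM\cong D\gr_nM$ naturally. Applying $D$ to the displayed map gives (b).
\end{proof}

\begin{thm}\label{pure}
For $P\in\sP$ and $N\in\sF$, the natural map
\[
\Hom_\sH(P,N)\otimes_\Lambda k\longrightarrow\Hom_{\sH_k}(P_k,N_k)
\]
is injective.
\end{thm}
\begin{proof}
Call the pair $(P,N)$ \emph{pure} if the conclusion holds. Purity passes to direct sums and summands in both variables.

Let $0\to N'\to N\to N''\to0$ be an admissible sequence in $\sF$. Then $\Hom_\sH(P,-)$ gives a short exact sequence of free $\Lambda$-modules, which remains exact modulo $\fm$. Comparing it with the left exact sequence given by $\Hom_{\sH_k}(P_k,-)$, we obtain two rules.
\begin{itemize}
\item[(i)] If $(P,N')$ and $(P,N'')$ are pure, so is $(P,N)$.
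\item[(ii)] If $(P,N)$ is pure, so is $(P,N')$.
\end{itemize}

We argue by induction on $|S|$. By (i) and Lemma \ref{indec}, we may assume that $N=B_i$ and $P=P(X)$, where $X$ has height $n$. If $n<i$, then $\Hom_\sH(P,N)=0$.

Suppose that $n=i$. Then $\Hom_\sH(P,B_i)=\Hom_\sH(X,B_i)$, and $X_k$ is a quotient of $P_k$. As $X$ is a summand of $B_i$, it suffices to treat the pair $(B_i,B_i)$. By \eqref{add}, $\End_\sH(B_i)$ is $\sJ_{i,\Lambda}$ acting on itself by right multiplication. This action remains faithful modulo $\fm$, so the pair is pure. These cases include $S=\emptyset$, where the only height is $0$.

Suppose finally that $n>i$. Then $n>0$ or $i<0$. If $n>0$, Proposition \ref{half}(a) makes $P$ a summand of $\Ind_IP'$ with $I\subsetneq S$. The pair $(P',\Res_IN)$ is pure, by Proposition \ref{indres} and the induction hypothesis. By adjunction, $(\Ind_IP',N)$ is pure, and hence so is $(P,N)$.

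If $i<0$, then $(\Res_IP,\Res_IB_i)$ is pure for every $I\subsetneq S$, for the same reason. By the other adjunction, $(P,\Ind_I\Res_IB_i)$ is pure. Now Proposition \ref{half}(b) and (ii) show that $(P,B_i)$ is pure.
\end{proof}

\subsection{The main result}
We return to $\Lambda=\sZ$. If the left cell $\omega$ contains some $w_I$, take $P_\omega=\sH x_I$, as Corollary \ref{perm} permits. The subset $I$ is then unique, being the right descent set of $\omega$. For the remaining left cells, take $P_\omega$ from Proposition \ref{construct}, and let $\sX$ be the sum of their duals $P_\omega^*$. Since $(\sH x_I)^*\cong x_I\sH$ \cite[Lem.~2.1.9]{DPS98}, we have
\[
\sT^+:=\sT\oplus\sX\cong P^*,\qquad\text{where}\quad P=\bigoplus_{\omega\in\Omega}P_\omega\in\sP .
\]
Put $\sA^+=\End_\sH(\sT^+)$ and $\Delta^+(\omega)=\Hom_\sH(S_\omega,\sT^+)$.

\begin{thm}\label{main}
Let $R$ be any commutative $\sZ$-algebra.
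\begin{itemize}
\item[(1)] $\sX$ has a finite filtration with sections of the form $S_\omega$.
\item[(2)] The natural map $\sA^+_R\to\End_{\sH_R}(\sT^+_R)$ is an isomorphism. The natural maps $\Delta^+(\omega)_R\to\Hom_{\sH_R}(S_{\omega,R},\sT^+_R)$ are injective.
\item[(3)] If $R$ is Noetherian, then $\{\Delta^+(\omega)_R\}_{\omega\in\Omega}$ is a strict stratifying system for $\End_{\sH_R}(\sT^+_R)$ relative to $(\Omega,\leq_{LR}^{\op})$.
\end{itemize}
Thus Conjecture \ref{conj} is true.
\end{thm}
\begin{proof}
Part (1) is dual to the description of the layers of $P_\omega$. Taking duals also identifies $\sA^+$ with $\End_\sH(P)^{\op}$ and $\Delta^+(\omega)$ with $\Hom_\sH(P,S(\omega))$, and similarly over $R$.

(2) Choose an admissible sequence $0\to P\to\sH^m\to Q\to0$. Let $N$ be $Q$ or some $S(\omega)$. Over each completion of $\sZ$, the modules $P$ and $N$ lie in $\sP$ and $\sF$, respectively. By Theorem \ref{pure}, the inclusion
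\begin{equation}\label{split}
\Hom_\sH(P,N)\subseteq\Hom_\sZ(P,N)
\end{equation}
of finitely generated projective $\sZ$-modules remains injective modulo every maximal ideal. So it splits. Consequently $\Hom_\sH(P,N)_R\to\Hom_{\sH_R}(P_R,N_R)$ is injective for every $R$. This gives the second assertion of (2).

By Lemma \ref{subquot}, applying $\Hom_\sH(P,-)$ to the chosen sequence gives a short exact sequence of projective $\sZ$-modules. We therefore have a commutative diagram with exact rows
\[
\begin{CD}
0@>>>\End_\sH(P)_R@>>>\Hom_\sH(P,\sH^m)_R@>>>\Hom_\sH(P,Q)_R\\
@.@VVV@VVV@VVV\\
0@>>>\End_{\sH_R}(P_R)@>>>\Hom_{\sH_R}(P_R,\sH_R^m)@>>>\Hom_{\sH_R}(P_R,Q_R).
\end{CD}
\]
Because $\sH$ is symmetric, both middle terms identify with $(P^*_R)^m$, and the middle vertical map is an isomorphism. The right vertical map has just been shown to be injective. Hence the left one is an isomorphism.

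(3) By (2), we may work with $\sA^+_R$. Put $\mathbf P(\omega)=\Hom_\sH(P,P_\omega)$, so that $\sA^+=\bigoplus_\omega\mathbf P(\omega)$. Since $P_\omega$ is $P$-regular, $\mathbf P(\omega)$ is filtered by the modules $\Hom_\sH(P,\gr_iP_\omega)$. The top one is $\Delta^+(\omega)$, and the others are sums of modules $\Delta^+(\nu)$ with $\nu<_{LR}\omega$. All are $\sZ$-projective, so the filtration survives base change. This proves (S3). Next,
\[
\Hom_{\sA^+_R}(\mathbf P(\omega)_R,\Delta^+(\nu)_R)\cong\Hom_\sH(P_\omega,S(\nu))_R .
\]
By comparing constituents over $K$, we see that this vanishes unless $\nu\leq_{LR}\omega$. This is (S1).

Finally, let $L$ be irreducible, and choose $\omega$ of least height admitting a nonzero map $\mathbf P(\omega)_R\to L$. The kernel of $\mathbf P(\omega)_R\to\Delta^+(\omega)_R$ is filtered by quotients of modules $\mathbf P(\nu)_R$ of smaller height. It therefore has no nonzero map to $L$. So $L$ is a quotient of $\Delta^+(\omega)_R$, proving (S2).
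\end{proof}

\begin{cor}\label{cover}
Let $k$ be a field which is a $\sZ$-algebra, and suppose that $\sJ_k$ is semisimple. Then $\sA^+_k$ is a quasi-hereditary cover of $\sH_k$. That is, it is quasi-hereditary, and it has an idempotent $e$ with $e\sA^+_ke\cong\sH_k$ and $\sA^+_k\cong\End_{\sH_k}(\sA^+_ke)$.
\end{cor}

For Lie type parameters, the hypothesis holds whenever the characteristic of $k$ is zero or good; see \cite[Ch.~4]{DPS22}.

\begin{proof}
Let $e$ be the projection onto the summand $x_\emptyset\sH=\sH$ of $\sT^+$. Then $\sA^+_ke\cong\sT^+_k$, and the two isomorphisms follow from Theorem \ref{main}(2).

By \cite[Thm.~1.2.8]{DPS98}, the stratifying system gives a chain of idempotent ideals, with one section for each two-sided cell $\bc$. That section is projective over the corresponding quotient algebra and lies in $\add\bigoplus_{\omega\subseteq\bc}\Delta^+(\omega)_k$. For $\omega,\nu\subseteq\bc$, conditions (S1) and (S3) give
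\[
\Hom_{\sA^+_k}(\Delta^+(\omega)_k,\Delta^+(\nu)_k)\cong\Hom_\sH(P_\omega,S(\nu))_k=\Hom_\sH(S(\omega),S(\nu))_k .
\]
So $\bigoplus_{\omega\subseteq\bc}\Delta^+(\omega)_k$ has the semisimple endomorphism algebra $\sJ_{\bc,k}^{\op}$. The chain is therefore a heredity chain.
\end{proof}

\section{Identification of $\sA^+$ at roots of unity}

Let $\xi\in\mathbb C$ be any root of unity, and let $\sR$ be the completion of $\mathbb C[t,t^{-1}]$ at $(t-\xi)$. Write $t^2=\exp(2\pi\sqrt{-1}\,(\kappa+z))$, with $0\neq\kappa\in\mathbb Q$ and $z$ a uniformizer of $\sR$. Let $\sO$ be category $\sO$ for the rational Cherednik algebra of $W$ over $\sR$ with parameters $c_s(\kappa+z)$. Let $\sO_{\mathbb C}$ be its specialization at $z=0$. We use the following known facts.

\begin{itemize}
\item[(O1)] $\sO$ is a highest weight category over $\sR$, with standard and costandard objects $\Delta(E)$, $\nabla(E)$, $E\in\operatorname{Irr}W$. There is a projective object $P_{\KZ}$ with $\End(P_{\KZ})^{\op}\cong\sH_\sR$. The functor $\KZ=\Hom_\sO(P_{\KZ},-)$ becomes an equivalence of semisimple categories over the fraction field. See \cite[\S\S2, 5]{GGOR03} and \cite[\S5]{Ro08}.
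\item[(O2)] In $\sO_{\mathbb C}$, the functor $\KZ$ kills no nonzero subobject of a standard object and no nonzero quotient of a costandard object. See \cite[\S4.2, Prop.~5.21]{GGOR03}.
\item[(O3)] If $\xi^{2c_s}\neq-1$ for all $s$, then $\KZ$ induces isomorphisms on $\Ext^1$ between standardly filtered objects of $\sO$. See \cite[Thm.~5.3]{Ro08}.
\end{itemize}

Let $h(E)$ be the height of $\KZ(\Delta(E))$. Up to a sign independent of $E$, it equals $\sum_rc_r\chi_E(r)/\chi_E(1)$, summed over the reflections; see \cite[20.6]{Lus03} and \cite[\S1.3]{GJ11}. The highest weight order on $\sO$ is defined by $\kappa$ times the same sum. Since $\kappa$ may be changed by any integer, we may take it to have the sign for which
\begin{equation}\label{sign}
E<E'\ \Longrightarrow\ h(E)>h(E').
\end{equation}
For equal parameters this is the choice $k_{H,1}>0$ of \cite{DPS15}.

\begin{thm}\label{O}
The category $\sO$ is equivalent, over $\sR$, to the category of finitely generated $\sA^+_\sR$-modules. Consequently, $\sO_{\mathbb C}$ is equivalent to the category of finite-dimensional modules over $\End_{\sH_{\mathbb C}}(\sT^+_{\mathbb C})$, where $t$ acts on $\mathbb C$ as $\xi$.
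\end{thm}

The case of equal parameters with $\xi=\exp(\pi\sqrt{-1}/e)$, $e\neq2$, is \cite[Thm.~6.5]{DPS15}. The comparison with $q$-Schur algebras in type $A$ goes back to \cite{Ro08}; see \cite{Lo12} for comparisons allowing $e=2$ in the cyclotomic types.

\begin{proof}
We work over the coefficient ring $\sR$. By \eqref{sign}, a standardly filtered object $M$ has a functorial filtration whose $i$th section $\gr_iM$ is a direct sum of objects $\Delta(E)$ with $h(E)=i$. The functor $\KZ$ carries it to the height filtration of $\KZ(M)$. Taking $M=P_{\KZ}$, we see that the $\KZ(\Delta(E))$ with $h(E)=i$ are exactly the indecomposable objects of $\add B_i$. So $\KZ(M)$ is always cell filtered.

For standardly filtered $M$ and $N$, consider
\[
\Hom_\sO(M,N)\to\Hom_\sH(\KZ M,\KZ N).
\]
This map of free $\sR$-modules is generically bijective by (O1), and injective modulo $z$ by (O2). It is therefore bijective. In particular, if $Y\in\sO$ is projective, then $\sH=\KZ(P_{\KZ})$ is $\KZ(Y)$-regular.

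Let $g:Y\to P_{\KZ}^m$ have as its components a generating set of $\Hom_\sO(Y,P_{\KZ})$. By (O2) and Nakayama's lemma, each $\nabla(E)$ is a quotient of a direct sum of copies of $P_{\KZ}$. Hence every map $Y\to\nabla(E)$ factors through $g$. For standardly filtered $M$, the module $\Hom_\sO(M,\nabla(E))$ is naturally dual to the multiplicity space of $\Delta(E)$ in $\gr_{h(E)}M$. It follows that every $\gr_ig$ is split injective. Thus $\KZ(Y)\in\sP$.

If $Y$ is the projective cover of $\Delta(E)$, then $\KZ(Y)$ is indecomposable with top layer $\KZ(\Delta(E))$. By Lemma \ref{indec}, $\KZ$ is therefore an equivalence from the projective objects of $\sO$ onto $\sP=\add P_\sR$. Since $\End_{\sH_\sR}(P_\sR)^{\op}\cong\sA^+_\sR$, the first assertion follows. For the second, reduce modulo $z$ and apply Theorem \ref{main}(2).
\end{proof}

\begin{cor}\label{ext}
For every $\omega\in\Omega$, the $\sZ$-module $\Ext^1_\sH(S_\omega,\sT^+)$ vanishes after the elements $1+q_s$, $s\in S$, are inverted.
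\end{cor}
\begin{proof}
By duality, the module in question is $V=\Ext^1_\sH(P,S(\omega))$. Compute it as cocycles modulo coboundaries in the complex $\Hom_\sZ(\sH^{\otimes\bullet}\otimes P,S(\omega))$. The cocycles are projective, because $\sZ$ has global dimension $2$. The coboundaries are projective, because \eqref{split} splits. Hence $V$ has projective dimension at most $1$, and no maximal ideal is associated to it. As $V$ is torsion, each associated prime $\fp$ has height one.

If $\fp=(p)$, then $\varpi$ is an isomorphism over $\sZ_\fp$, by \eqref{iso} and Nakayama's lemma. So the cell filtered module $P_\fp$ is projective and $V_\fp=0$, which is impossible. Thus $\fp$ is the kernel of a specialization $t\mapsto\xi\in\mathbb C^\times$.

The number $\xi$ is a root of unity, since otherwise the specialized Hecke algebra is semisimple \cite{GP00} and $P_\fp$ is again projective. By the proof of Theorem \ref{O}, $P_\sR$ is the image under $\KZ$ of a projective object, and $S(\omega)_\sR$ is the image of a sum of standard objects. If $\fp$ contained no $1+q_s$, then (O3) would give $V_\sR=0$, and hence $V_\fp=0$. So every associated prime of $V$ contains some $1+q_s$.
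\end{proof}

\begin{rem}
The inversion in Corollary \ref{ext} is necessary. For $S=\{s\}$ we have $\Ext^1_\sH(S_{\{1\}},x_S\sH)\cong\sZ/(1+q_s)$. In the same example, the injection $\Delta^+(\{1\})_R\to\Hom_{\sH_R}(S_{\{1\},R},\sT^+_R)$ is not surjective over a field in which $q_s=-1$. We do not know whether the injections in Theorem \ref{main}(2) are bijective whenever all the $1+q_s$ are units in $R$. This is not part of Conjecture \ref{conj}.
\end{rem}

\section{Appendix: the ground ring of \cite{DPS98}}

The conjecture in \cite{DPS98} is formulated over $\sZ_0=\mathbb Z[t^2,t^{-2}]$. Let $\sH_0$ be the $\sZ_0$-span of the $T_w$. Multiplying each $C'_w$ by a suitable power of $t$ gives a basis of $\sH_0$ \cite[5.4]{Lus03}. So the cell modules, the ideals $\sH^{\leq i}$ and $\fI$, and the modules $\sH x_I$ are all defined over $\sZ_0$.

Carry out the pullbacks of Proposition \ref{construct} over $\sZ_0$. The ring $\sZ$ is free over $\sZ_0$, so the chosen generators of each $\Hom$-module remain generators over $\sZ$. We obtain modules $P_{\omega,0}$, with left cell filtrations, whose extensions to $\sZ$ are valid choices of $P_\omega$.

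For a $\sZ_0$-algebra $R$, the assertions of Theorem \ref{main}(2) may be checked after the faithfully flat extension $R\to R\otimes_{\sZ_0}\sZ$, where they have been proved. The proof of (3) used only the projectivity of $\Hom$-modules over the ground ring, the exactness of $\Hom_\sH(P,-)$ on the filtrations of the $P_\omega$, and the vanishing of certain $\Hom$-modules. All of these descend to $\sZ_0$. Hence Theorem \ref{main} also holds over $\sZ_0$, which is \cite[Conj.~2.5.2]{DPS98} in its original setting.

\end{document}
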